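\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem*{theorem}{Theorem}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tah}{th}
\DeclareMathOperator{\cth}{cth}
\DeclareMathOperator{\ctg}{ctg}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\Ael}{\mathcal A_{\hbar,\eta}(\widehat{\mathfrak{sl}}_2)}
\newcommand{\ael}{\mathfrak a_\eta}
\newcommand{\aelo}{\mathfrak a^0_\eta}
\newcommand{\aelf}{\overline{\mathfrak a}_\eta}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\ee}{\mathrm e}
\newcommand{\la}{\lambda}
\newcommand{\ot}{\otimes}
\newcommand{\intt}{\int_{-\infty}^{\infty}}
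\newcommand{\vp}{\mathrm{v.p.}\!}

\title{\bf A Short Derivation of the Classical Limit\\
of the Scaled Elliptic Algebra $\Ael$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Khoroshkin, Lebedev, Pakuliak, Stolin
and Tolstoy which realizes the classical limit of $\Ael$ both by automorphic
functions on a strip and by Fourier harmonics on a line. The automorphy
condition is differentiated with respect to the period. This shows that their
cocycle is the ordinary cocycle of the current algebra on the real line. The
commutation relations are then read off from two residues, and the Fourier
description reduces to the convolution theorem and Parseval's formula.
\end{abstract}

\section{Introduction}

The algebra $\Ael$, studied in \cite{KLP}, is a scaling limit of the elliptic
algebra of \cite{FIJKMY}. Its central element $c$ enters the $RLL$ relation as a
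shift of the period $\xi=1/\eta$ of the $R$-matrix. Khoroshkin, Lebedev,
Pakuliak, Stolin and Tolstoy \cite{KLPST} found the limit of this algebra as
$\hbar\to0$. It is a central extension $\ael$ of a Lie algebra of automorphic
$\slt$-valued functions on a strip, and the cocycle contains a derivative with
respect to the period. The same Lie algebra is formed by certain integrals over
a continuous family of harmonics with the usual affine brackets. At $c=0$ the
coproduct induces a Lie bialgebra structure. These assertions (Sections 2.1, 3
and 5.2 of \cite{KLPST}) make up the Theorem in Section 4.3 below.

The argument indicated in \cite{KLPST} expands the $R$-matrix to second order
and compares the commutation relations by Fourier transform calculations. The
cocycle property and the agreement of the two cocycles are left to the reader.
The closest later work known to us is that of Pakuliak, Rubtsov and Silantyev
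\cite{PRS} on classical elliptic current algebras and their degenerations. There
the relations between half-currents are obtained from addition formulas and
convolution identities for Green distributions. On the quantum level, algebras
of this kind are related to the standard ones by twists \cite{JKOS,AAFRR}.

Our proof uses a single observation. If $a(z-i\xi)=\sigma a(z)$ for all $\xi$,
then the derivative $\partial_\xi a$ fails to be automorphic exactly by the term
$i\,\partial_z a$. Therefore an integral around the strip containing
$\partial_\xi$ equals an integral along the real line containing $\partial_z$.
The first integral is evaluated by residues. The second is visibly a cocycle and
is suited to Parseval's formula. As a result, no addition formula is needed, no
convolution of two kernels has to be evaluated, and the $R$-matrix is used only
to first order. Apart from basic complex and Fourier analysis, we quote only the
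classical integrals \eqref{euler} and \eqref{malm}.

The individual tools are old. Automorphic $r$-matrices were treated by comparing
poles in \cite{BD,RS}. Differentiation of a quasi-periodicity relation with
respect to the period is familiar from the theory of elliptic functions and of
elliptic Knizhnik--Zamolodchikov equations; see, for instance, \cite{E}.
Lemma~\ref{scalar} is a form of the well-known integral for the sine-Gordon
amplitude of \cite{Z}, and we include its derivation.

As in \cite{KLPST}, the classical limit means the Lie algebra defined by the
leading terms of the quantum relations; flatness of the deformation is not part
of the statement. The Fock representation and the rational and elliptic
analogues discussed in that paper are separate topics and are not treated here.
One misprinted sign is corrected after Proposition~\ref{strip}.

\section{The Lie Algebra $\ael$ of Automorphic Functions on a Strip}

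\subsection{The algebra $\aelo$ and its generating functions}

The letters $x,y$ run over the standard basis $e,f,h$ of $\slt$. Put
$\langle x,y\rangle=\tr xy$, so that the dual basis is $e^*=f$, $f^*=e$,
$h^*=h/2$. The involution $\sigma x=\epsilon_x x$, where
$\epsilon_e=\epsilon_f=-1$ and $\epsilon_h=1$, preserves the bracket and the
form. Fix $\xi=1/\eta>0$ and let $\Pi$ be the strip $-\xi<\Im z<0$.

Let $\aelo$ be the space of meromorphic functions $a\colon\mathbb C\to\slt$
without real poles such that
\begin{equation}\label{auto}
a(z-i\xi)=\sigma a(z),\qquad
a(z)\to\pm\kappa h\quad\text{as }\Re z\to\pm\infty,
\end{equation}
uniformly in $\Im z$, for some $\kappa=\kappa(a)\in\mathbb C$. The pointwise
bracket of two such functions tends to zero at both ends, so $\aelo$ is a Lie
algebra. The kernels
\begin{equation}\label{kernels}
\gamma_e(z)=\gamma_f(z)=\frac{i\pi\eta}{\sh\pi\eta z},\qquad
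\gamma_h(z)=i\pi\eta\cth\pi\eta z
\end{equation}
are odd and satisfy $\gamma_x(z-i\xi)=\epsilon_x\gamma_x(z)$. Their only pole in
$|\Im z|<\xi$ is at $z=0$, with principal part $i/z$. The generating functions
of $\aelo$ are
\[
x_+(u)\colon\ z\mapsto x\,\gamma_x(z-u),\qquad u\in\Pi,
\]
and the notation $x_+(u)$ is extended linearly in $x$.

\begin{lemma}\label{basis}
An element of $\aelo$ is determined by its principal parts in $\Pi$. The
functions $\partial_u^n x_+(u)$, where $n\ge0$ and $u\in\Pi$, form a basis of
$\aelo$.
\end{lemma}

\begin{proof}
By \eqref{auto}, an element has finitely many poles in $\Pi$. If it has none, it
is entire and bounded, hence constant, and hence zero because its two limits are
opposite. The only principal part of $\partial_u^n x_+(u)$ in $\Pi$ is
$i\,n!\,x/(z-u)^{n+1}$. These form a basis of all possible principal parts.
\end{proof}

\noindent{\bf Remark.} In \cite{KLPST} a function $a$ is viewed as the
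functional $s\mapsto\int_{\mathbb R}as\,dz$ on a space of test functions. This
space contains $\ee^{-z^2+i\mu z}$ for all real $\mu$, so the functional
determines $a$ and the Lie algebra is the same. The list of functions given
there also allows the constant $h$. It is not a combination of the generating
functions or of the Fourier integrals, so it must be left out of the
isomorphisms; it acts as the outer derivation $\operatorname{ad}h$. The
functions $x_-(u)=\epsilon_x x_+(u-i\xi)$ of \cite{KLPST} are our generating
functions under other names and need no separate treatment.

\subsection{The central extension}

Write $a'=\partial_z a$ and $\dot a=\partial_\xi a=-\eta^2\partial_\eta a$. In
the latter, $z$ and the principal parts of $a$ in $\Pi$ are kept fixed. Since
$\dot\gamma_x$ has no pole at zero, $\dot a$ is holomorphic on the closed strip.
The homogeneity of \eqref{kernels} gives
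$\dot\gamma_x+\eta\gamma_x=-\eta z\gamma_x'$. Hence $a'$ and $\dot a+\eta a$
decrease exponentially as $\Re z\to\pm\infty$.

The bilinear form introduced in \cite{KLPST} is
\begin{equation}\label{B}
B(a,b)=\frac1{4\pi}\int_{\partial\Pi}F(z)\,dz,\qquad
F=\langle\dot a,b\rangle-\langle a,\dot b\rangle,
\end{equation}
where $\partial\Pi$ is oriented anticlockwise. The function $F$ decreases
exponentially, because it equals
$\langle\dot a+\eta a,b\rangle-\langle a,\dot b+\eta b\rangle$.

\begin{lemma}\label{key}
For all $a,b\in\aelo$,
\begin{equation}\label{standard}
B(a,b)=\frac{i}{2\pi}\intt\langle a',b\rangle\,dz .
\end{equation}
In particular, $B$ is a two-cocycle.
\end{lemma}

\begin{proof}
Differentiating $a(z-i\xi)=\sigma a(z)$ with respect to $\xi$, we get
\[
\dot a(z-i\xi)=\sigma\bigl(\dot a(z)+ia'(z)\bigr).
\]
Since $\sigma$ preserves the form, it follows that
\[
\int_{\partial\Pi}F\,dz=\intt\bigl(F(z-i\xi)-F(z)\bigr)\,dz
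=i\intt\bigl(\langle a',b\rangle-\langle a,b'\rangle\bigr)\,dz .
\]
The function $\langle a,b\rangle$ has the same limit at $+\infty$ and $-\infty$,
so integration by parts gives \eqref{standard}. The form \eqref{B} is skew. The
cyclic sum of $\langle[a_1,a_2]',a_3\rangle$ equals
$2\langle[a_1,a_2],a_3\rangle'$, whose integral vanishes. This is the cocycle
identity.
\end{proof}

Let $\ael=\aelo\oplus\mathbb Cc$ be the central extension defined by $B$. From
now on $u=u_1-u_2$ in every formula containing two spectral parameters.

\begin{prop}\label{strip}
The generating functions of $\ael$ satisfy
\begin{equation}\label{rel}
[x_+(u_1),y_+(u_2)]=\gamma_y(u)\,[x,y]_+(u_1)-\gamma_x(u)\,[x,y]_+(u_2)
+c\,\langle x,y\rangle\,\dot\gamma_x(u).
\end{equation}
The Taylor coefficients of \eqref{rel} at the points of $\Pi\times\Pi$ are
defining relations of $\ael$ for the generators $\partial_u^nx_+(u)$ and the
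central generator $c$.
\end{prop}

\begin{proof}
Let $u_1\ne u_2$. The pointwise bracket $[x,y]\,\gamma_x(z-u_1)\gamma_y(z-u_2)$
has two simple poles in $\Pi$, with residues $i\gamma_y(u)[x,y]$ at $u_1$ and
$-i\gamma_x(u)[x,y]$ at $u_2$. Lemma~\ref{basis} gives the first two terms of
\eqref{rel}. The residues of $F$ at the same points give
\[
B\bigl(x_+(u_1),y_+(u_2)\bigr)
=\frac{2\pi i}{4\pi}\,\langle x,y\rangle
\bigl(i\dot\gamma_x(-u)-i\dot\gamma_y(u)\bigr)
=\langle x,y\rangle\,\dot\gamma_x(u),
\]
because $\dot\gamma_x$ is odd and $\gamma_x=\gamma_y$ whenever
$\langle x,y\rangle\neq0$.

The right side of \eqref{rel} is regular at $u_1=u_2$, since $\gamma_x$ and
$\gamma_y$ have the same principal part. So the Taylor coefficients of
\eqref{rel} express the bracket of any two generators as a finite linear
combination of generators. The Lie algebra with these defining relations is
therefore spanned by its generators. It maps to $\ael$, where they become a
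basis by Lemma~\ref{basis}. Hence the map is an isomorphism.
\end{proof}

Formula \eqref{rel} contains all the relations of \cite[Section 2.1]{KLPST}; the
central terms found there are $\dot\gamma_e$ and $2\dot\gamma_h$, where
\[
\dot\gamma_e(u)=i\pi\eta^2\Bigl(\frac{\pi\eta u\ch\pi\eta u}{\sh^2\pi\eta u}
-\frac1{\sh\pi\eta u}\Bigr),\qquad
\dot\gamma_h(u)=i\pi\eta^2\Bigl(\frac{\pi\eta u}{\sh^2\pi\eta u}
-\cth\pi\eta u\Bigr).
\]
In the arXiv version of that paper the right sides for $[h_+,e_+]$ and
$[h_+,f_+]$ carry the opposite sign. This is a misprint: the generating
functions there are the same as ours, and the residue at $z=u_1$ forces the sign
in \eqref{rel}.

\section{The Description of $\ael$ by Fourier Harmonics}

Consider symbols $\hat x_\la$, $\la\in\mathbb R$, with the brackets
\begin{equation}\label{harm}
[\hat x_\la,\hat y_\mu]=\widehat{[x,y]}_{\la+\mu}
+c\,\langle x,y\rangle\,\la\,\delta(\la+\mu).
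\end{equation}
Following \cite{KLPST}, let $\aelf$ be spanned by a central element $c$ and the
formal integrals
\[
\hat x[\alpha]=\vp\intt d\la\ \hat x_\la\,\alpha(\la),\qquad
\alpha(\la)=\frac{g(\la)}{1-\epsilon_x\ee^{\xi\la}},
\]
where $g$ is a linear combination of the functions $\la^n\ee^{i\la u}$,
$n\ge0$, $u\in\Pi$. We call such an $\alpha$ admissible for $x$. For $x=e,f$ it
is a Schwartz function. For $x=h$ it is a tempered distribution, defined by the
principal value at zero, and $\la\alpha$ is a Schwartz function. On these
integrals \eqref{harm} means
\begin{equation}\label{smeared}
\bigl[\hat x[\alpha],\hat y[\beta]\bigr]=\widehat{[x,y]}[\alpha*\beta]
+c\,\langle x,y\rangle\ \vp\intt\la\,\alpha(\la)\,\beta(-\la)\,d\la .
\end{equation}
The first term is absent if $[x,y]=0$. Otherwise one of $\alpha,\beta$ is a
Schwartz function, so the convolution is defined.

\begin{prop}\label{fourier}
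The bracket \eqref{smeared} makes $\aelf$ a Lie algebra. There is an isomorphism
$\aelf\simeq\ael$ which fixes $c$ and under which
\begin{equation}\label{genint}
x_+(u)=\vp\intt d\la\ \frac{\hat x_\la\,\ee^{i\la u}}{1-\epsilon_x\ee^{\xi\la}} .
\end{equation}
\end{prop}

\begin{proof}
For $0<\Re s<1$ one has Euler's integrals \cite[\S6.24]{WW}
\begin{equation}\label{euler}
\int_0^\infty\frac{t^{s-1}dt}{1+t}=\frac{\pi}{\sin\pi s},\qquad
\vp\int_0^\infty\frac{t^{s-1}dt}{1-t}=\pi\ctg\pi s .
\end{equation}
With $t=\ee^{\xi\la}$ and $s=i\eta v$ they read
\begin{equation}\label{FT}
\vp\intt\frac{\ee^{i\la v}\,d\la}{1-\epsilon_x\ee^{\xi\la}}=-\gamma_x(v),
\qquad v\in\Pi .
\end{equation}
For real $z$ put $\check\alpha(z)=\vp\int\alpha(\la)\ee^{-i\la z}d\la$, and send
$\hat x[\alpha]$ to $x\check\alpha$. By \eqref{FT} with $v=u-z$, the integral
with $g=(i\la)^n\ee^{i\la u}$ goes to $\partial_u^nx_+(u)$. By
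Lemma~\ref{basis} we obtain a linear bijection $\aelf\to\ael$.

If $[x,y]\ne0$, the convolution theorem gives
$(\alpha*\beta)^\vee=\check\alpha\check\beta$. The function
$[x,y]\check\alpha\check\beta$ is the bracket of $x\check\alpha$ and
$y\check\beta$ in $\aelo$. Since the Fourier transform is injective,
$\alpha*\beta$ is again admissible, and the first term of \eqref{smeared} goes
to the pointwise bracket. Next, $(\la\alpha)^\vee=i\check\alpha'$. By Parseval's
formula for the Schwartz function $\la\alpha$ and the distribution $\beta$, the
second term equals
\[
c\,\langle x,y\rangle\,\frac{i}{2\pi}\intt\check\alpha'\check\beta\,dz .
\]
This is $c\,B(x\check\alpha,y\check\beta)$ by Lemma~\ref{key}.
\end{proof}

\section{The Algebra $\Ael$ and the Limit $\hbar\to0$}

\subsection{The defining relations}

The algebra $\Ael$ is given \cite{KLP,KLPST} by a central element $c$ and a
$2\times2$ matrix $L(u)$ subject to
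\begin{gather}
R^+(u,\xi+\hbar c)\,L_1(u_1)L_2(u_2)=L_2(u_2)L_1(u_1)\,R^+(u,\xi),\label{RLL}\\
L_{11}(u-i\hbar)L_{22}(u)-L_{12}(u-i\hbar)L_{21}(u)=1.\label{qdet}
\end{gather}
The argument of $L$ runs over a strip which becomes $\Pi$ at $\hbar=0$. Here
$R^+=\cth(\pi u/2\hbar)\,\varrho\,\overline R$, with
\begin{gather*}
\overline R=\begin{pmatrix}1&0&0&0\\0&\mathsf b&\mathsf c&0\\
0&\mathsf c&\mathsf b&0\\0&0&0&1\end{pmatrix},\qquad
\mathsf b=\frac{\sh\pi\eta u}{\sh\pi\eta(u-i\hbar)},\qquad
\mathsf c=\frac{-\sh i\pi\eta\hbar}{\sh\pi\eta(u-i\hbar)},\\
\varrho(u,\xi)=\frac{\Gamma(\hbar\eta)\Gamma(1+i\eta u)}{\Gamma(\hbar\eta+i\eta u)}
\prod_{p=1}^\infty\frac{R_p(u)R_p(i\hbar-u)}{R_p(0)R_p(i\hbar)},\\
R_p(u)=\frac{\Gamma(2p\hbar\eta+i\eta u)\,\Gamma(1+2p\hbar\eta+i\eta u)}
{\Gamma((2p+1)\hbar\eta+i\eta u)\,\Gamma(1+(2p-1)\hbar\eta+i\eta u)} .
\end{gather*}
At $c=0$ the coproduct is $\Delta L_{ij}(u)=\sum_kL_{kj}(u)\ot L_{ik}(u)$.

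\subsection{The $R$-matrix to first order}

A scalar factor of $R^+$ which does not depend on $\xi$ cancels in \eqref{RLL}.
So only the dependence of $\varrho$ on $\xi$ matters.

\begin{lemma}\label{scalar}
Up to a factor independent of $\xi$, the function $\varrho(u,\xi)$ equals
$\ee^{\phi}$, where
\[
\phi=-2i\int_0^\infty
\frac{\sin\la u\ \tah(\hbar\la/2)}{\la\,(\ee^{\xi\la}-1)}\,d\la,
\qquad|\Im u|<\xi .
\]
\end{lemma}

\begin{proof}
By analytic continuation we may take $u$ real. If $a_1+a_2=b_1+b_2$ and all four
numbers have positive real part, Malmst\'en's formula \cite[\S1.9]{BE} gives
\begin{equation}\label{malm}
\ln\frac{\Gamma(\eta a_1)\Gamma(\eta a_2)}{\Gamma(\eta b_1)\Gamma(\eta b_2)}
=\int_0^\infty\frac{\ee^{-a_1\la}+\ee^{-a_2\la}-\ee^{-b_1\la}-\ee^{-b_2\la}}
{\la\,(1-\ee^{-\xi\la})}\,d\la .
\end{equation}
Put $X=\ee^{-\hbar\la}$, $Y=\ee^{-\xi\la}$, $W=\ee^{-iu\la}$ and
$dm=\frac{X-Y}{1-Y}\frac{d\la}{\la}$. By \eqref{malm}, the logarithm of the
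factor in front of the product is $\int(1-W)\,dm$, and
$\ln R_p(u)=\int X^{2p-1}(1-X)W\,dm$. The substitution $u\mapsto i\hbar-u$
replaces $W$ by $(XW)^{-1}$. Summing the geometric series, whose partial sums
are dominated by the modulus of its sum, we find
\[
\ln\varrho=\int_0^\infty\Bigl(1-W+\frac{XW+W^{-1}-X-1}{1+X}\Bigr)dm
=\int_0^\infty\frac{2i\sin\la u}{1+X}\,dm .
\]
Finally,
\[
\frac{X-Y}{(1-Y)(1+X)}=\frac{X}{1+X}-\frac{\tah(\hbar\la/2)}{\ee^{\xi\la}-1},
\]
and the first term on the right does not contain $\xi$.
\end{proof}

We may thus replace $R^+$ in \eqref{RLL} by $\cR=\ee^\phi\overline R$. For
$u\neq0$ and $|\Im u|<\xi$ this matrix is smooth in $(\hbar,\xi)$ near
$\hbar=0$. Formula \eqref{FT} for $x=h$, with the negative half-line reflected
onto the positive one, gives
\[
\phi=-i\hbar\int_0^\infty\frac{\sin\la u\,d\la}{\ee^{\xi\la}-1}+O(\hbar^3)
=\frac\hbar2\Bigl(\frac iu-\gamma_h(u)\Bigr)+O(\hbar^3).
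\]
Also $\mathsf b=1+\hbar\gamma_h(u)+O(\hbar^2)$ and
$\mathsf c=-\hbar\gamma_e(u)+O(\hbar^2)$. Therefore
\begin{equation}\label{r}
\cR(u,\xi)=1+\hbar\Bigl(r(u)+\frac{i}{2u}\Bigr)+O(\hbar^2),\qquad
r(u)=-\sum_x\gamma_x(u)\,x^*\ot x .
\end{equation}
The scalar term $i/2u$ does not depend on $\xi$.

\subsection{The classical limit}

Put $L=1+\hbar\cL$. The classical limit of $\Ael$ is the Lie algebra generated
by the central element $c$ and the Taylor coefficients of the entries of
$\cL(u)$ at the points of $\Pi$, subject to the leading terms in $\hbar$ of
\eqref{RLL} and \eqref{qdet}. At $c=0$ its cobracket is
$\delta=\lim_{\hbar\to0}(\Delta-\Delta^{\rm op})/\hbar$. We write
$a\wedge b=a\ot b-b\ot a$.

\begin{theorem}
The classical limit of $\Ael$ is defined by the relations $\tr\cL(u)=0$ and
\begin{equation}\label{LL}
[\cL_1(u_1),\cL_2(u_2)]=[\cL_1(u_1)+\cL_2(u_2),\,r(u)]
+c\,\eta^2\,\frac{\partial r(u)}{\partial\eta}.
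\end{equation}
The substitution
\begin{equation}\label{L}
\cL(u)=\sum_x x^*\ot x_+(u)
=\begin{pmatrix}h_+(u)/2&f_+(u)\\e_+(u)&-h_+(u)/2\end{pmatrix}
\end{equation}
makes \eqref{LL} equivalent to \eqref{rel}. It identifies the classical limit
with $\ael$ and, through \eqref{genint}, with $\aelf$. At $c=0$ the cobracket is
\begin{equation}\label{cobr}
\delta e_+(u)=h_+(u)\wedge e_+(u),\quad
\delta f_+(u)=f_+(u)\wedge h_+(u),\quad
\delta h_+(u)=2e_+(u)\wedge f_+(u),
\end{equation}
and it makes $\aelo$ a Lie bialgebra.
\end{theorem}

\begin{proof}
The leading term of \eqref{qdet} is $\tr\cL=0$, so $\cL$ has the form \eqref{L}.
With $\widetilde\cR=\cR(u,\xi+\hbar c)$ we have the identity
\[
\widetilde\cR L_1L_2-L_2L_1\cR
=(\widetilde\cR-\cR)L_1L_2+\cR\,[L_1,L_2]+[\cR,L_2L_1].
\]
By \eqref{r}, the three terms on the right are, modulo $\hbar^3$,
\[
\hbar^2c\,\dot r,\qquad \hbar^2[\cL_1,\cL_2],\qquad \hbar^2[r,\cL_1+\cL_2].
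\]
This proves \eqref{LL}.

The matrix parts of both sides of \eqref{LL} lie in $\slt\ot\slt$, so
\eqref{LL} is equivalent to its pairings with all $x\ot y$. We have
$\langle x,\cL(u)\rangle=x_+(u)$, and pairing either factor of $r(u)$ with $y$
leaves $-\gamma_y(u)\,y$. The pairing of \eqref{LL} with $x\ot y$ is therefore
\[
[x_+(u_1),y_+(u_2)]=-\gamma_y(u)\langle x,[\cL(u_1),y]\rangle
-\gamma_x(u)\langle y,[\cL(u_2),x]\rangle+c\,\langle x,y\rangle\,\dot\gamma_x(u).
\]
By the invariance of the form, this is \eqref{rel}. Propositions \ref{strip} and
\ref{fourier} now give both isomorphisms.

Let $c=0$. The coproduct gives $\delta\cL_{ij}=\sum_k\cL_{kj}\wedge\cL_{ik}$,
which is \eqref{cobr}. For fixed $u$ these formulas are dual to the bracket of
$\slt$. So the co-Jacobi identity holds on $x_+(u)$ and, by differentiation, on
all of $\aelo$. It remains to see that $\delta$ is a one-cocycle. By \eqref{L},
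$\cL(u)$ is the function $z\mapsto r(u-z)$, so \eqref{LL} at $c=0$ is the
classical Yang--Baxter equation for $r$. View $\aelo\ot\aelo$ as a space of
functions of $(z,w)$. Then this equation yields
\[
\delta\cL(u)=[r_{13}(u-w),r_{12}(u-z)]
=[r_{12}(u-z)+r_{13}(u-w),\,r_{23}(z-w)].
\]
Hence $\delta a=[a(z)\ot1+1\ot a(w),\,r(z-w)]$ for the generating functions, and
by Lemma~\ref{basis} for all $a\in\aelo$. A map of this form is a one-cocycle.
\end{proof}

\end{document}
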